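\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ce}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cDb}{\overline{\mathcal D}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\V}{\mathbb V}
\newcommand{\bT}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sk}{\mathsf k}
\newcommand{\sM}{\mathsf M}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pf}{\noindent{\bf Proof:} }
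\newcommand{\epf}{\quad$\blacksquare$\medskip}

\begin{document}
\title{Conformal detour complexes on obstruction-flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every even dimension $n\geq4$ we attach to a vector bundle with
connection a conformally invariant sequence of three differential
operators. It is a complex precisely when the connection solves the
higher conformal Yang-Mills equation. Applied to tractor bundles, it
yields conformal sequences beginning with the operator for Einstein
scales and with the twistor operator. These are complexes precisely when
the Fefferman-Graham obstruction tensor vanishes, and they are elliptic in
Riemannian signature. We then classify, in all even dimensions and all
signatures, the Bernstein-Gelfand-Gelfand detour sequences that can be
realised as natural conformal complexes on every obstruction-flat
manifold. They are the de Rham detours, and the short detours of the
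half-spin, standard and adjoint representations. In dimension 4 this
excludes a single conformal gauge field of spin greater than two, of any
depth, on general Bach-flat backgrounds.
\end{abstract}

\maketitle

\section{Introduction}

Each finite-dimensional irreducible representation $\V$ of the conformal
algebra determines a complex of invariant differential operators on the
$n$-sphere, its Bernstein-Gelfand-Gelfand (BGG) complex
$\cB^0\to\cdots\to\cB^n$. When $n$ is even there are also long operators
$\cB^\ell\to\cB^{n-\ell}$ \cite{BC}, and these give the detour complexes
\begin{equation}\label{detour}
\cB^0\to\cdots\to\cB^\ell\longrightarrow\cB^{n-\ell}\to\cdots\to\cB^n,
\qquad 1\le\ell\le n/2-1 .
\end{equation}
Curvature usually destroys the complex property of the full BGG sequence.
A detour uses fewer operators, and it is natural to ask which detours
survive under a mild curvature condition.

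For trivial $\V$, Branson and Gover showed that they all survive on every
conformal manifold \cite{BG1}. For the adjoint representation and $\ell=1$
they obtained a complex whenever the Fefferman-Graham obstruction tensor
$\cO$ vanishes \cite{BG2}. Gover, Somberg and Sou\v cek \cite{GSS}
constructed a detour complex for each Yang-Mills connection, and
translated it to detours for the standard and spin representations. Their
sequences are conformally invariant only in dimension 4, where the latter
two are complexes exactly on Bach-flat manifolds. The possibility of large
classes of further examples was raised in \cite{GSS,Go}. Since then,
conformally invariant analogues of the Yang-Mills equations have been
found in dimension 6 \cite{GPS} and in all even dimensions \cite{GLWZ}.
Blitz, Gover, Kopi\'nski and Waldron \cite{BGKW} proved that the tractor
connection solves them if and only if $\cO=0$. Their linearisation at an
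ordinary Yang-Mills connection over an Einstein manifold is studied in
\cite{Jiang}.

We first extend the conformal results of \cite{GSS} to all even
dimensions. Theorem \ref{YM} gives the Yang-Mills detour complex, and
Theorem \ref{two} gives conformal sequences
$$
\ce^0[1]\xrightarrow{P}\ce^{1,1}[1]\xrightarrow{M^{\bT}}\ce_{1,1}[-1]
\xrightarrow{P^*}\ce_0[-1],
$$
$$
\mathbb S[\tfrac12]\xrightarrow{\mathbf T}{\rm Tw}\xrightarrow{M^\Sigma}
\overline{\rm Tw}\xrightarrow{\mathbf T^*}\overline{\mathbb S}[-\tfrac12],
$$
with middle operators of orders $n-2$ and $n-1$. Each is a complex if and
only if $\cO=0$. The main result, Theorem \ref{main}, is that there are no
further examples. A sequence \eqref{detour} can be realised by natural
conformal operators forming a complex on all obstruction-flat manifolds if
and only if $\V$ is trivial, or $\ell=1$ and $\V$ is a half-spin, the
standard or the adjoint representation. Arbitrary conformally invariant
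curvature corrections are allowed in every operator of the sequence.

In dimension 4 this question has been studied in physics, where a short
detour complex describes a free conformal gauge field on a Bach-flat
background. Work on spin 3 \cite{NT,GT,BT} indicated that gauge invariance
fails at second order in the curvature. Explicit calculations for three
other fields \cite{KP,KPR} led to models with additional fields, and
\cite{KPR} records the belief that such additions are needed in general.
Theorem \ref{main} proves that they are needed for every representation
outside the list above, and does so in every even dimension.

The constructions follow the translation method of \cite{GSS}, with
\cite{GLWZ,BGKW} as input. The proof of non-existence is independent of
them. We show that a complex would force two maps, built from the first
variations of its outer operators, to differ by the action of a conformal
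Killing field. This is in the spirit of the closure conditions on global
symmetries in higher-spin theory \cite{KV}, and of the correspondence
between conservation laws and reducibility parameters \cite{BBH}. The
Casimir operator then determines enough components of these maps to
contradict simple bounds on weights.

\section{Background: conformal geometry and the flat model}\label{back}

Throughout, $n=2m\geq4$ and the signature $(p,q)$ is fixed. Manifolds are
oriented, and spin where necessary. We use the same symbol for a bundle
and its sections. As in \cite{GSS}, $\ce^i$ denotes $i$-forms, and
$\ce_i\cong\ce^{n-i}$ denotes $i$-forms of conformal weight $2i-n$. The
formal adjoint of $d$ is $\delta:\ce_{i+1}\to\ce_i$. An operator is
\emph{natural} if it has a universal polynomial formula in the metric, its
inverse, the volume form, Clifford multiplication, the Levi-Civita
connection and its curvature. By constant rescaling, a natural conformal
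operator that is non-zero on flat space has the same principal symbol as
on flat space.

The obstruction tensor $\cO_{ab}$ is natural, symmetric, trace-free,
divergence-free and conformally invariant of weight $2-n$. It has order $n$
in the metric and non-zero linearisation at the flat metric. For $n=4$ it
is a multiple of the Bach tensor. See \cite{FG}.

Let $\g\cong\so(n+2,\mathbb C)$ be the complexified algebra of conformal
Killing fields of $(\mathbb R^{p,q},g_0)$. It acts by Lie derivative on
complexified weighted tensor-spinor fields. Write weights as
$\mu=(\mu_0,\dots,\mu_m)=\sum\mu_ie_i$, and normalise the invariant form so
that the $e_i$ are orthonormal. The positive roots are $e_i\pm e_j$ with
$i<j$. We arrange that the roots $e_0\pm e_j$ belong to translations and
the other positive roots to rotations. Linear functions then have weights
$-e_0\pm e_j$. We are free to replace $e_m$ by $-e_m$. With dual bases
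$X_i,X^i$ of $\g$, the Casimir $C=\sum X_iX^i$ has the eigenvalue
$$
c(\mu)=\textstyle\sum_i\mu_i(\mu_i+n-2i)
$$
on a module of highest weight $\mu$. On $\g$ this is $2n$.

The constant sections of an irreducible bundle form an irreducible
$\mathfrak{co}(n)$-module. If its highest weight is $\mu$, we say that the
bundle has \emph{type} $\mu$. Then $C$ acts on all its sections by
$c(\mu)$. A $\g$-invariant differential operator between irreducible
bundles has constant coefficients, is homogeneous, and is unique up to
scale \cite{BC,ES}. In particular, an invariant differential endomorphism
of such a bundle is a scalar.

Let $\V$ be irreducible, of highest weight $\La$. Its BGG bundles
$\cB^0,\cB^1$ and, for $n\geq6$, $\cB^2$ have the respective types
\begin{equation}\label{types}
\La,\quad(\La_1-1,\La_0+1,\La_2,\dots),\quad
(\La_2-2,\La_0+1,\La_1+1,\La_3,\dots).
\end{equation}
We recall the translation construction of the flat BGG complex
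\cite{CSS,CD,CS}. Among the composition factors of $\ce^i\otimes\V$, the
Casimir has the value $c(\La)$ exactly on those making up $\cB^i$, by
Kostant's theorem. There are invariant differential operators
$$
S:\cB^i\to\ce^i\otimes\V,\qquad \Pi:\ce^i\otimes\V\to\cB^i,\qquad \Pi S=1,
$$
such that $S\Pi$ is the projection onto the generalised
$c(\La)$-eigenspace of $C$. The BGG operators are $\Pi dS$. We call the
first two $\cD_0$ and $\cR_0$, and we identify $\ker\cD_0$ with $\V$ by
$S\si=1\otimes\si$. The bundle $\cB_i:=\cB^{n-i}$ pairs invariantly with
$\cB^i(\V^*)$. We scale the pairings so that taking adjoints exchanges $S$
and $\Pi$.

The operator $\sM=(\delta d)^{m-1}:\ce^1\to\ce_1$ is $\g$-invariant
\cite{BG1}, so it commutes with $S\Pi$. Put $M_0=\Pi\sM S$ and
$\cDb_0=\Pi\delta S$. Then $S$ and $\Pi$ are chain maps, which exhibit
\begin{equation}\label{flat}
\cB^0\xrightarrow{\cD_0}\cB^1\xrightarrow{M_0}\cB_1\xrightarrow{\cDb_0}\cB_0
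\end{equation}
as a direct summand of the complex $(d,\sM,\delta)$ tensored with $\V$.

\begin{lemma}\label{flatlem}
On polynomial sections, $\operatorname{im}\cD_0=\ker\cR_0$ and
$\operatorname{im}M_0=\ker\cDb_0$. In particular $M_0\neq0$. In Riemannian
signature \eqref{flat} is elliptic.
\end{lemma}
\pf Exactness passes to direct summands, so for the first claims we may
take $\V$ trivial. The first equality is the Poincar\'e lemma. If
$\delta J=0$, write $J=\delta\Phi$ and solve
$(d\delta+\delta d)^{m-1}\Psi=\Phi$ in polynomials. Then
$J=\sM\delta\Psi$.

For ellipticity, fix a real covector $\zeta\ne0$. In each term of the
complexes, take the joint eigenspace of the translations with eigenvalue
$i\zeta$. Invariant operators preserve these spaces, and on them
\eqref{flat} is its own symbol sequence. Filter $\V$ by $e_0$-weight. The
corresponding complex for $(d,\sM,\delta)\otimes\V$ then has graded pieces
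that are sums of copies of the symbol sequence of $(d,\sM,\delta)$. That
sequence is exact, and hence so is the summand. \epf

Thus \eqref{flat} is the flat detour complex with $\ell=1$. A \emph{curved
detour sequence of type $(\V,\ell)$} is a sequence \eqref{detour} of
natural conformally invariant operators, each non-zero on flat space. We
scale them to agree there with the flat operators.

\section{Yang-Mills detour complexes in even dimensions}

Let $D$ be a connection on a vector bundle $V$, with curvature $F$. Its
\emph{conformal Yang-Mills current} $\sk(D)\in\ce_1(\End V)$ is the
obstruction to extending $D$ smoothly as a Yang-Mills connection over a
formal Poincar\'e-Einstein collar. After normalising it by a non-zero
constant, we need three facts. The first two come from \cite{GLWZ}; see
also \cite[Theorems 1.1 and 1.2]{BGKW}. The third is
\cite[Theorem 1.3]{BGKW}.
\begin{enumerate}
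\item[(K1)] The current depends only on $D$ and the conformal class. It is
a universal Lie polynomial in covariant derivatives of $F$, with natural
tensors as coefficients. Up to terms that are non-linear in $F$ or involve
Riemannian curvature, it is $(\delta^Dd^D)^{m-2}\delta^DF$. For $n=4$ it
equals $\delta^DF$.
\item[(K2)] It is the gradient of an energy with respect to the trace form
on $\End V$. Hence its linearisation is formally self-adjoint.
\item[(K3)] For the standard tractor connection, $\sk_a$ is a non-zero
multiple of the endomorphism
$(\si,\mu_b,\rho)\mapsto(0,\cO_{ab}\si,-\cO_{ab}\mu^b)$.
\end{enumerate}
The references work in Riemannian signature. The assertions are polynomial
identities between jets, so they hold in all signatures.

For $\phi\in\ce^1(V)$, define a connection on the sum of $V$ and a trivial
line bundle by $D_\phi(v,f)=(Dv+f\phi,df)$. Its curvature has the blocks
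$F$ and $d^D\phi$ in the first row, and zero in the second. By (K1),
$$
\sk(D_\phi)=\begin{pmatrix}\sk(D)&M^D\phi\\0&0\end{pmatrix}
$$
for a conformally invariant linear operator $M^D:\ce^1(V)\to\ce_1(V)$. Its
principal symbol is that of $\sM$. For $n=4$ we get
$(M^D\phi)_a=(\delta^Dd^D\phi)_a-F_a{}^b\phi_b$, which is the operator of
\cite{GSS}.

\begin{lemma}\label{comp}
The formal adjoint of $M^D$ is $M^{D^*}$, where $D^*$ is the dual
connection. Moreover
$$
(M^Dd^D\Phi)_a=\sk(D)_a\Phi,\qquad \delta^DM^D\phi=-\sk(D)^a\phi_a .
$$
\end{lemma}
\pf The linearisation of $\sk$ at $D_0$ acts as $M^D$ on the upper
off-diagonal block. Since $\sk$ commutes with passing to the dual bundle,
it acts as $M^{D^*}$ on the lower one. The trace form pairs these blocks,
so the first claim follows from (K2).

The gauge transformation
$u=\left(\begin{smallmatrix}1&\Phi\\0&1\end{smallmatrix}\right)$ takes
$D_0$ to $D_{d^D\Phi}$. It takes $\sk(D_0)$ to $u^{-1}\sk(D_0)u$, whose
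upper right entry is $\sk(D)\Phi$. This is the first formula. The second is
the adjoint of the first formula for $D^*$. \epf

Together with the description of the symbol, this proves the following.

\begin{theorem}\label{YM}
In every even dimension $n\geq4$ the sequence
$$
\ce^0(V)\xrightarrow{d^D}\ce^1(V)\xrightarrow{M^D}\ce_1(V)
\xrightarrow{\delta^D}\ce_0(V)
$$
is conformally invariant. It is a complex if and only if $\sk(D)=0$. It is
formally self-adjoint if $D$ preserves a metric or Hermitian form, and it
is elliptic in Riemannian signature.
\end{theorem}

\section{Translation via the Yang-Mills detour complex}

Let $\nabla$ be the normal connection on the standard tractor bundle $\bT$
or the spin-tractor bundle $\Sigma$. In the first case, the first BGG
operator $\cD$ is the operator for Einstein scales,
$$
P:\ce^0[1]\to\ce^{1,1}[1],\qquad
P\si={\rm TF}(\nabla_a\nabla_b\si+{\sf P}_{ab}\si).
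$$
Here ${\sf P}$ is the Schouten tensor, and $\ce^{1,1}$ denotes trace-free
symmetric 2-tensors. In the second case, $\cD$ is the twistor operator
$\mathbf T:\mathbb S[\frac12]\to{\rm Tw}$, where ${\rm Tw}$ consists of the
spinor-valued 1-forms $t_a$ with $\gamma^at_a=0$.

In all dimensions, \cite[Propositions 4.1 and 4.6]{GSS} provide natural
conformal splitting operators with
\begin{equation}\label{square}
d^\nabla L_0=L_1\cD .
\end{equation}
They have the form $L_0\si=(\si,*,*)$ and $L_1t=(0,t_{ab},*)$ for $\bT$,
and $L_0\psi=(\psi,*)$ and $L_1t=(t_a,*)$ for $\Sigma$. Define $M^{\bT}$
and $M^\Sigma$ to be $L_1^*M^\nabla L_1$ in the respective cases.

\begin{theorem}\label{two}
For even $n\geq4$, the sequences $(P,M^{\bT},P^*)$ and
$(\mathbf T,M^\Sigma,\mathbf T^*)$ are conformally invariant and formally
self-adjoint. Their middle operators have orders $n-2$ and $n-1$, and
$$
(M^{\bT}P\si)_{ab}=c_1\cO_{ab}\si,\qquad
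(M^\Sigma\mathbf T\psi)_a=c_2\cO_{ab}\gamma^b\psi
$$
with non-zero constants $c_1,c_2$. Each sequence is a complex if and only
if $\cO=0$, and each is elliptic in Riemannian signature.
\end{theorem}
\pf Invariance and self-adjointness hold by construction. By
\eqref{square} and Lemma \ref{comp}, the compositions displayed are
$L_1^*\sk(\nabla)L_0$. By (K3), $\sk_aL_0\si$ is a non-zero multiple of
$(0,\cO_{ab}\si,*)$. By (K1), the current on $\Sigma$ is the same Lie
algebra element acting in the spin representation. So $\sk_aL_0\psi$ is a
non-zero multiple of $(0,\cO_{ab}\gamma^b\psi)$. Pair these with $L_1t$.
The starred slots drop out, and $\gamma^a\cO_{ab}\gamma^b=0$, so we obtain
the two formulae. The criterion for a complex follows by self-adjointness.

On flat space, work with one irreducible $\V$ at a time; $\Sigma$ splits
into its two half-spin parts. The image of $L_1$ lies in the
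$c(\La)$-eigenspace of $C$. Hence $L_1=S(\Pi L_1)$ is a non-zero multiple
of $S$, and the middle operator is a non-zero multiple of $M_0$. Lemma
\ref{flatlem} now gives ellipticity. The order is $n-2+2\La_1$, by
\eqref{types} and homogeneity. \epf

\noindent{\bf Remark:} By (K1) and (K3), Theorem \ref{YM} gives a conformal
complex on obstruction-flat manifolds for the tractor bundle of
\emph{every} $\V$. On flat space it contains \eqref{flat} as a direct
summand. So finitely many auxiliary fields always suffice. The next section
determines when they can be omitted.

\section{The classification of detour complexes}

\begin{theorem}\label{main}
Let $n\geq4$ be even, let $\V$ be a finite-dimensional irreducible
representation of $\so(n+2,\mathbb C)$, and let $1\le\ell\le n/2-1$. Fix
any signature. There is a curved detour sequence of type $(\V,\ell)$ which
is a complex on every obstruction-flat $n$-manifold of that signature if
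and only if

{\rm(i)} $\V$ is trivial, or

{\rm(ii)} $\ell=1$ and $\V$ is a half-spin, the standard or the adjoint
representation.
\end{theorem}

Existence is given by \cite{BG1} for trivial $\V$, by \cite{BG2} for the
adjoint representation, and by Theorem \ref{two} in the other cases. The
rest of the article proves necessity.

\subsection{Jets of obstruction-flat metrics}

Let $h$ be a small trace-free $g_0$-symmetric endomorphism field, and put
$g_h=g_0(e^h\,\cdot\,,\cdot)$. The volume-preserving isometry $e^{h/2}$
identifies the bundles and pairings of $g_h$ with those of $g_0$. Let $\cA$
be the ring of germs at $h=0$ of smooth functions of finitely many
derivatives of $h$ at a point. A natural operator $A$ becomes an operator
$A_h$ with coefficients in $\cA$. We write $\dot A_h$ for its linearisation
at $0$ in the direction $h$.

Let $\cK_h\eta={\rm TF}(\cL_\eta g_h)$ be the conformal Killing operator.
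Let $\cO(h)$ be the obstruction tensor of $g_h$, and $\cO_0$ its
linearisation. Then $\cK_h^*\cO(h)=0$. By uniqueness of invariant
operators, we may scale $\cO$, $S$ and $\Pi$ so that
$(\cK_0,\cO_0,\cK_0^*)$ is the complex \eqref{flat} for $\V=\g$, with the
tautological identification $\ker\cK_0=\g$. In this case $\cR_0$ is the
linearised Weyl tensor, up to scale. Let $\cI\subset\cA$ be the ideal
generated by the components of $\cO(h)$ and their derivatives.

\begin{lemma}\label{jets}
{\rm(i)} An element of $\cA$ that vanishes on all obstruction-flat metrics
lies in $\cI$.

{\rm(ii)} Let $N$ be a linear differential operator with coefficients in
$\cA$, and suppose $N\cO(h)=0$ identically. Then $N\equiv Y\cK_h^*$ modulo
$\cI$, for another such operator $Y$.

{\rm(iii)} Let $N$ be a linear differential operator with polynomial
coefficients. If $\cO_0N=0$, then $N=\cK_0Y$ for another such operator $Y$.
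Likewise, $\sM N=0$ implies $N=dY$.
\end{lemma}
\pf As components of a trace-free symmetric tensor $B$, take the $B_{1b}$
and the trace-free part of $(B_{ij})_{i,j>1}$. Call the derivatives
$\partial_I\partial_1B_{1b}$ principal. Call all other derivatives of
components parametric, and denote them by $B_\alpha$. When the value of $h$
is small, the expression $\cK_h^*B$ can be solved for the
$\partial_1B_{1b}$. Induction on the number of $x^1$-derivatives then
writes every linear differential operator in the form
\begin{equation}\label{div}
NB=Y\cK_h^*B+\textstyle\sum_\alpha N^\alpha B_\alpha .
\end{equation}
In particular the $\cO_\alpha$ generate $\cI$.

The $\cO_\alpha$ with $j$ derivatives are affine in the derivatives of $h$
of order $n+j$. Their linear part depends only on the value of $h$. It is
surjective: by Lemma \ref{flatlem}, for any constant metric the linearised
obstruction maps onto the divergence-free, trace-free homogeneous
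polynomials of degree $j$. Hence any finitely many $\cO_\alpha$ are part of
a coordinate system on a jet space. Moreover, the prolongations of the
analytic system $\cO(h)=0$ are affine bundles over one another, so the
system is formally integrable.

By Goldschmidt's theorem \cite[Theorem 9.1]{Gold}, every point of every
prolongation of an analytic formally integrable system is the jet of a
local analytic solution. So a function as in (i) vanishes wherever the
coordinates $\cO_\alpha$ do, and Hadamard's lemma proves (i).

In (ii), \eqref{div} gives $\sum N^\alpha\cO_\alpha=0$. Differentiating
with respect to the coordinate $\cO_\beta$ shows that $N^\beta\in\cI$.

For (iii), apply \eqref{div} at $h=0$ to $N^*$, and evaluate on the image
of $\cO_0$. There the parametric derivatives at any point are arbitrary. So
$N^*=Y\cK_0^*$, and we take adjoints. The same argument applies to $\sM$
and $\delta$. \epf

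From now on, sections over flat space are complex polynomial sections,
except for test sections in integrals. A section of $\cB^1$ is \emph{exact}
if it lies in the image of $\cD_0$. Put
$$
\cZ=\ker\cO_0\subset\cB^1(\g),\qquad
\cQ=\cB^1(\g)/\operatorname{im}\cK_0 .
$$
On both $\g$-modules $C$ acts by $2n$. Elements of $\cI$ vanish at $h=0$,
and their linearisations vanish on $\cZ$.

For an algebraic Weyl tensor $W$, put $(h_W)_{ab}=W_{acbd}x^cx^d$. This
lies in $\cZ$, and its linearised Weyl tensor is a non-zero multiple of
$W$. So $W\mapsto h_W$ embeds the Weyl tensors in $\cQ$, with $e_0$-weight
$-2$. Translations annihilate $h_W$ in $\cQ$, since a linear $h$ has zero
linearised Weyl tensor.

\subsection{The variation of the first operator}

Let $\cD:\cB^0\to\cB^1$ be natural and conformally invariant, with flat
limit $\cD_0$. For $\si\in\V$ put
$$
\Gamma_\si h=\dot\cD_h\si .
$$
Conformal transformations of $g_0$ respect the identification by
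$e^{h/2}$, so $(\si,h)\mapsto\Gamma_\si h$ is $\g$-equivariant. Naturality
under the flow of an arbitrary vector field $\eta$ gives
\begin{equation}\label{gauge}
\Gamma_\si\cK_0\eta=-\cD_0\cL_\eta\si .
\end{equation}
Here $\cL_\eta$ is the conformal Lie derivative, which is built from the
skew and trace parts of $\nabla\eta$ and extends the action of $\g$.

For an invariant tensor $\tau=\sum_r\si'_r\otimes\si_r\otimes X_r$ in
$\V^*\otimes\V\otimes\g$, put $s(\tau)=\sum_r\langle\si'_r,X_r\si_r\rangle$.

\begin{lemma}\label{contract}
For every 1-form $\alpha$,
$$
\textstyle\sum_r\langle\si'_r,S\,\Gamma_{\si_r}\Pi(\alpha\otimes X_r)\rangle
=-s(\tau)\alpha .
$$
\end{lemma}
\pf The left side is an invariant differential endomorphism of $\ce^1$, so
it is a scalar. So is the operator
$f\mapsto\sum_r\langle\si'_r,S\cL_{\Pi(f\otimes X_r)}\si_r\rangle$ on
$\ce^0$. Taking $f=1$ shows that this second scalar is $s(\tau)$. Now put
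$\alpha=df$ and use \eqref{gauge}. \epf

\noindent{\bf Proof of Theorem \ref{main} for $\ell\geq2$:} Suppose the
first two operators compose to zero on obstruction-flat manifolds.
Linearising and using Lemma \ref{jets}(i), we get $\cR_0\Gamma_\si h=0$ for
$\si\in\V$ and $h\in\cZ$. Take $\alpha=x^1dx^2$. Then $\sM\alpha=0$, so
$\Pi(\alpha\otimes X)\in\cZ$ for every $X\in\g$. Applying $d$ in Lemma
\ref{contract} gives $s(\tau)\,d\alpha=0$. If $\tau$ is the tensor defining
the representation, then $s(\tau)=c(\La)\dim\V$. Hence $\V$ is trivial.
\epf

\subsection{The closure identity}

For the remainder of the proof, assume that
$$
\cB^0\xrightarrow{\cD}\cB^1\xrightarrow{M}\cB_1\xrightarrow{\cDb}\cB_0
$$
is a curved detour sequence that is a complex whenever $\cO=0$. The adjoint
$\cD'=\cDb^{\,*}$ is a curved first operator for $\V^*$. We denote its
variation by $\Gamma'$.

\begin{proposition}\label{closure}
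There are equivariant maps
$$
\kappa:\V^*\otimes\cB^1(\V)\to\cQ,\qquad
\kappa':\V\otimes\cB^1(\V^*)\to\cQ,
$$
which annihilate exact sections and satisfy
\begin{equation}\label{clos}
\kappa_{\si'}\Gamma_\si h-\kappa'_\si\Gamma'_{\si'}h
=\textstyle\sum_i\langle\si',X_i\si\rangle X^ih\quad\text{in }\cQ,
\end{equation}
for all $\si\in\V$, $\si'\in\V^*$ and $h\in\cZ$.
\end{proposition}
\pf By Lemma \ref{jets}(i) there are bilinear differential operators
$H,H'$, with coefficients in $\cA$, such that
\begin{equation}\label{off}
M_h\cD_h\si=H(\cO(h),\si),\qquad \cDb_hM_h\phi=H'(\cO(h),\phi)
\end{equation}
for arbitrary sections $\si,\phi$. It follows that the operator
$$
B\mapsto H'(B,\cD_h\si)-\cDb_hH(B,\si)
$$
vanishes at $B=\cO(h)$. By Lemma \ref{jets}(ii), it equals
$Y(\cK_h^*B,\si)$ modulo $\cI$. Define bilinear differential operators by
integrating by parts:
\begin{gather*}
\textstyle\int\langle\si',H'(B,\phi)\rangle=\int\langle B,\kappa(\si',\phi)\rangle,\qquad
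\int\langle\phi',H(B,\si)\rangle=\int\langle B,\kappa'(\si,\phi')\rangle,\\
\textstyle\int\langle\si',Y(f,\si)\rangle=\int\langle f,\xi(\si',\si)\rangle .
\end{gather*}
For arbitrary sections $\si,\si'$ we obtain
\begin{equation}\label{leib}
\kappa(\si',\cD_h\si)-\kappa'(\si,\cD'_h\si')\equiv\cK_h\xi(\si',\si)
\pmod{\cI}.
\end{equation}

For $\si'\in\V^*$ and $\si\in\V$, let $\kappa_{\si'}$, $\xi_{\si'}$ and
$\kappa'_\si$ be the operators $\kappa(\si',\cdot)$, $\xi(\si',\cdot)$ and
$\kappa'(\si,\cdot)$ at $h=0$. They have polynomial coefficients. By
\eqref{leib},
\begin{equation}\label{c1}
\kappa_{\si'}\cD_0=\cK_0\xi_{\si'} .
\end{equation}
Thus $\kappa_{\si'}$ sends exact sections to zero in $\cQ$, and so
does $\kappa'_\si$ by the same argument. Also $\xi_{\si'}\si\in\g$ for
$\si\in\V$. Pair the second identity in \eqref{off} with $\si'$, and the
first with a test section, and linearise. This gives
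\begin{equation}\label{c2}
\cO_0\kappa_{\si'}=(\Gamma'_{\si'})^*M_0,\qquad
\cO_0\kappa'_\si=\Gamma_\si^*M_0^* .
\end{equation}
The right sides are equivariant. So the failure of $\kappa$ or $\kappa'$ to
be equivariant is a differential operator annihilated by $\cO_0$. By Lemma
\ref{jets}(iii), both maps are equivariant into $\cQ$.

For $X\in\g$, differentiating $\cL_Xg_h$ gives
$\dot\cK_hX=\cL_Xh-\frac12\cK_0(h(X))$. Linearising \eqref{leib} in a
direction $h\in\cZ$ therefore yields
\begin{equation}\label{c3}
\kappa_{\si'}\Gamma_\si h-\kappa'_\si\Gamma'_{\si'}h
=\cL_{\xi_{\si'}\si}\,h\quad\text{in }\cQ .
\end{equation}
The action map $\g\to\Hom(\cZ,\cQ)$ is equivariant and non-zero, so it is
injective. Hence \eqref{c3} shows that $(\si',\si)\mapsto\xi_{\si'}\si$ is
an equivariant map $\V^*\otimes\V\to\g$. It remains to identify it.

Fix an invariant tensor $\tau$ as above, and put $s=s(\tau)$. Let
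$A_{\si'}:\cB^i(\V)\to\cB^i(\g)$ be a family of operators linear in
$\si'\in\V^*$. Define an operator on $\ce^i$ by
$$
[A]\alpha=\textstyle\sum_r\big(X_r,S\,A_{\si'_r}\Pi(\alpha\otimes\si_r)\big).
$$
The adjoint of Lemma \ref{contract} for $\V^*$ says that $[\Gamma'^*]=s$.
Since $S$ and $\Pi$ are chain maps, \eqref{c1} and \eqref{c2} give
$$
[\kappa]\,d=d\,[\xi],\qquad \sM[\kappa]=s\,\sM .
$$
By Lemma \ref{jets}(iii), $[\kappa]=s+dY_1$ for some differential operator
$Y_1$. Then $d([\xi]-s-Y_1d)=0$. A differential operator all of whose
values are constant is zero, so $[\xi]=s+Y_1d$. Applying this to the
function $1$ gives $\sum_r(X_r,\xi_{\si'_r}\si_r)=s(\tau)$.

Thus the invariant trilinear form
$(X,\xi_{\si'}\si)-\langle\si',X\si\rangle$ vanishes on every invariant
tensor. By complete reducibility it is zero, and \eqref{c3} becomes
\eqref{clos}. \epf

\subsection{The Casimir relation}

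Define equivariant maps $\V^*\otimes\V\to\Hom(\cZ,\cQ)$ as follows. For
$y=\si'\otimes\si$,
\begin{gather*}
T(y)=\kappa_{\si'}\Gamma_\si,\qquad U(y)=\kappa'_\si\Gamma'_{\si'},\\
\Xi(y)=\textstyle\sum_i\langle\si',X_i\si\rangle X^i,\qquad
\Theta(y)=\sum_{i,j}\langle\si',X_iX_j\si\rangle X^iX^j .
\end{gather*}
Proposition \ref{closure} states that $T-U=\Xi$.

\begin{lemma}\label{cas}
For every $y\in\V^*\otimes\V$ we have $T\big((C-4n)y\big)=2\Theta(y)$.
\end{lemma}
\pf The Casimir acts by $c(\La)$ on $\V$ and on $\cB^1$, and by $2n$ on
$\cZ$. Equivariance of $\Gamma$ therefore gives
$\sum\Gamma_{X_i\si}X^i=-n\Gamma_\si$, and similarly for $\Gamma'$. Hence
$$
\textstyle\sum T(\si'\otimes X_i\si)X^i=-nT(y),\qquad
\sum U(X_i\si'\otimes\si)X^i=-nU(y).
$$
Since $C=2n$ on $\g$, we have
$\sum X_iX_j\otimes[X^j,X^i]=n\sum X_i\otimes X^i$. So
$$
\textstyle\sum\Xi(X_i\si'\otimes\si)X^i
=-\sum\langle\si',X_iX_j\si\rangle X^jX^i=-\Theta(y)-n\Xi(y).
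$$
Add these three identities and use $T=U+\Xi$. The result is
$$
\textstyle\sum T(X_iy)X^i=-2nT(y)-\Theta(y).
$$
On the other hand, $T(Xy)=XT(y)-T(y)X$, and $C=2n$ on both $\cZ$ and $\cQ$.
It follows that
$$
\textstyle\sum T(X_iy)X^i=\sum X_iT(y)X^i-2nT(y)=-\frac12T(Cy).
$$
Comparing the last two displays proves the claim. \epf

For each root $\beta$ choose root vectors with $(E_\beta,E_{-\beta})=1$.

\begin{lemma}\label{crit}
Let $\beta$ be a root, and let $0\neq\si\in\V$ have weight $\mu$ with
$(\mu,\beta)\le-2$. If $h\in\cZ$ and $\Gamma_\si h$ is exact, then
$E_{-\beta}^2h=0$ in $\cQ$.
\end{lemma}
\pf We have $E_\beta^2\si\ne0$. Choose a weight vector $\si'$ with
$\langle\si',E_\beta^2\si\rangle=1$. Then $y=\si'\otimes\si$ has weight
$-2\beta$. The only way to write $2\beta$ as a sum of two weights of $\g$
is $\beta+\beta$, so $\Theta(y)=E_{-\beta}^2$.

Let $\theta=e_0+e_1$ be the highest root. An irreducible module having the
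weight $-2\beta$ has highest weight $\lambda\geq2\theta$. So
$c(\lambda)\geq c(2\theta)=4n+4$. If $\lambda\neq2\theta$, the module does
not occur in $\g\otimes\g$. Then $\Theta$ vanishes on it, and so does $T$
by Lemma \ref{cas}. If $\lambda=2\theta$, that lemma gives
$T=\frac12\Theta$. Decomposing $y$ into isotypic parts, we find
$T(y)=\frac12E_{-\beta}^2$. But $T(y)h=0$, because $\Gamma_\si h$ is exact.
\epf

\subsection{Completing the proof}

Let $w=h_W$, where $W$ is the Weyl tensor for which $w$ has weight
$\nu=(-2,2,2,0,\dots,0)$. In $\cQ$ it is annihilated by every positive root
vector. So for $\beta>0$ and $t=(\nu,\beta)$ we have
$E_\beta^2E_{-\beta}^2w=2t(t-1)w$. In particular
\begin{equation}\label{nonzero}
E_{-\beta}^2w\neq0\ \text{ in }\cQ\qquad\text{for }\beta=e_0-e_2,
\text{ and for }\beta=e_2+e_3\text{ if }n\geq6 .
\end{equation}

Put $\chi(\mu)=\mu_0+\mu_1+\mu_2$. Linear functions have weights with
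$\chi\le0$. So by \eqref{types}, all weights of sections of $\cB^1$ satisfy
$\chi\le\chi(\La)$. Since $\chi(\nu)=2$, we get $\Gamma_\si w=0$ whenever
the weight $\mu$ of $\si$ has $\chi(\mu)\geq\chi(\La)-1$. Lemma \ref{crit}
and \eqref{nonzero}, with $\beta=e_0-e_2$, now show that
\begin{equation}\label{star}
\V\text{ has no weight }\mu\text{ with }\chi(\mu)\geq\chi(\La)-1
\text{ and }\mu_2-\mu_0\geq2 .
\end{equation}
Applying this to the weight $\tilde\La=(\La_2,\La_1,\La_0,\La_3,\dots)$
gives $\La_0-\La_2\in\{0,1\}$.

If $n=4$, choose the sign of $e_2$ so that $\La_2\le0$. Then
$\La_0+|\La_2|\le1$. This leaves $(0,0,0)$, $(\frac12,\frac12,-\frac12)$,
$(1,0,0)$ and $(1,1,0)$, as required.

Now let $n\geq6$, and choose the sign of $e_m$ so that $\La_m\geq0$.

\smallskip
\noindent\emph{The case $\La_0-\La_2=1$.} If $\La_2>0$, then
$(\tilde\La,e_0+e_3)>0$. So $\tilde\La-e_0-e_3$ is a weight of $\V$, which
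contradicts \eqref{star}. Hence $\La_2=0$, and $\V$ is the standard or the
adjoint representation.

\smallskip
\noindent\emph{The case $\La_0=\La_1=\La_2=a$.} If $a\le\frac12$, then $\V$
is trivial or half-spin. Suppose that $a+\La_3\geq2$. Let $\si$ have the
extremal weight $\mu=(a,a,-a,-\La_3,\La_4,\dots)$. The section
$\cR_0\Gamma_\si w$ of $\cB^2$ has weight $(a-2,a+2,\dots)$. By
\eqref{types}, a section of $e_0$-weight $a-2$ is constant, and so has
$e_1$-weight at most $a+1$. Therefore $\cR_0\Gamma_\si w=0$, and
$\Gamma_\si w$ is exact. Since $(\mu,e_2+e_3)\le-2$, this contradicts Lemma
\ref{crit} and \eqref{nonzero}. Only $\La=(1,1,1,0,\dots,0)$ remains.

\smallskip
\noindent\emph{The case $\V=\bigwedge^3\mathbb C^{n+2}$.} Identify $\V^*$
with $\V$, and $\g$ with $\bigwedge^2\mathbb C^{n+2}$. Write
$$
\mathbb C^{n+2}=\langle u_+,u_-\rangle\oplus A\oplus A^\perp .
$$
Here $u_\pm$ have weights $\pm e_0$ and $\langle u_+,u_-\rangle=1$, while
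$A\oplus A^\perp=\mathbb C^n$ is an orthogonal splitting with $\dim A=3$.
Denote the metrics of $A$ and $A^\perp$ by $g_A$ and $g_\perp$. Choose a
basis $z,\bar z,f$ of $A$ with $z,\bar z$ null, $\langle z,\bar z\rangle=1$,
and $f$ a unit vector orthogonal to both. Let $W$ now be the trace-free
part of the Kulkarni-Nomizu product $g_A\circledast g_A$. It is invariant
under $\so(A)\oplus\so(A^\perp)$. Put
$$
\si_\pm=z\wedge u_\pm\wedge f,\qquad y=\si_-\otimes\si_++\si_+\otimes\si_- .
$$
We compute $T(y)h_W$ in two ways.

First, for $\omega\in\bigwedge^2A$, the section
$\cR_0\Gamma_{u_+\wedge\omega}h_W$ has $e_0$-weight $-1$. By \eqref{types}
it is constant, and the constant sections of $\cB^2$ form the
$\so(n)$-module of Weyl tensors. This section is $\so(A^\perp)$-invariant
and depends $\so(A)$-equivariantly on $\omega$.

Since $\dim A^\perp\geq3$, an $\so(A^\perp)$-invariant curvature tensor is
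a sum of a curvature tensor on $A$, a tensor $b\circledast g_\perp$ with
$b\in S^2A$, and an $\so(A)$-invariant tensor. (When $\dim A^\perp=3$, the
Bianchi identity excludes a term involving its volume form.) None of these
spaces contains a copy of $\bigwedge^2A$. So $\Gamma_{\si_+}h_W$ is exact,
and likewise so is $\Gamma'_{\si_+}h_W$.

Grade $\g$ and $\V$ by giving $z$ and $\bar z$ the degrees $1$ and $-1$,
and giving $A'=\{z,\bar z\}^\perp\subset\mathbb C^{n+2}$ degree $0$. Then
$\si_+\otimes\si_-$ has degree 2. This degree does not occur in $\g$, so
$\Xi(\si_+\otimes\si_-)=0$. Consequently
\begin{equation}\label{zero}
T(y)h_W=\kappa_{\si_-}\Gamma_{\si_+}h_W+\kappa'_{\si_-}\Gamma'_{\si_+}h_W=0 .
\end{equation}

Second, $y$ lies in the top degree
$\bigwedge^2A'\otimes\bigwedge^2A'$ of $\V\otimes\V$. It is symmetric, and
$(u_+\wedge f)\wedge(u_-\wedge f)=0$. So $y$ is an algebraic curvature
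tensor on the $n$-dimensional space $A'$. Its Weyl, trace-free Ricci and
scalar parts lie in $\g$-modules of highest weights $(2,2,2,0,\dots)$,
$(2,2,0,\dots)$ and $(2,0,\dots)$. On these, $C-4n$ equals $2n$, $4$ and
$4-2n$. The first module does not occur in $\g\otimes\g$. By Lemma
\ref{cas}, $T$ acts on the three parts as $0$, $\frac12\Theta$ and
$-\frac1{n-2}\Theta$.

Let $t_a$ be an orthonormal basis of $A'$. Put $N_a=z\wedge t_a$, and let
$\bar N_a\in\g$ act by $z\mapsto t_a$, $t_b\mapsto-\delta_{ab}\bar z$ and
$\bar z\mapsto0$. The $N_a$ commute. For $\omega\in\bigwedge^2A'$,
$$
\bar N_a\bar N_b(z\wedge\omega)
=-\bar z\wedge(\delta_{ab}\,\omega-t_a\wedge\iota_b\omega-t_b\wedge\iota_a\omega).
$$
Hence, up to a non-zero constant, $\Theta(y)=\sum\rho_{ab}N_aN_b$, where
$$
\rho=g_{A'}-u_+\otimes u_--u_-\otimes u_+-2f\otimes f=g_\perp-f\otimes f .
$$
By $\so(A')$-equivariance, the trace-free part of $\rho$ comes from the
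trace-free Ricci part of $y$, and its trace $n-4$ comes from the scalar
part. So $T(y)$ is obtained from $\Theta(y)$ by replacing $\rho$ with
$$
\tfrac12\big(\rho-\tfrac{n-4}{n}g_{A'}\big)-\tfrac{n-4}{n(n-2)}g_{A'}
=\tfrac12\big(\rho-\tfrac{n-4}{n-2}g_{A'}\big).
$$

In $\cQ$, both $z\wedge f\in\so(A)$ and the translation $z\wedge u_+$
annihilate $h_W$. Only the $A^\perp$-block of this tensor therefore
contributes, and its coefficient is $\frac1{n-2}$. So \eqref{zero} forces
$\sum_iN_i^2W=0$, where $N_i=z\wedge t_i$ and $t_i$ runs over an
orthonormal basis of $A^\perp$.

Using symmetric products, $g_A=2z\bar z+f^2$. With $N_i\bar z=-t_i$ and
$N_it_i=z$, we have $N_ig_A=-2zt_i$ and $N_i^2g_A=-2z^2$. Also
$(2zt_i)\circledast(2zt_i)=-2z^2\circledast t_i^2$ and
$z^2\circledast z\bar z=0$. Therefore
$$
\textstyle\sum_iN_i^2(g_A\circledast g_A)
=-4z^2\circledast\big((n-3)g_A+g_\perp\big)
=-4z^2\circledast\big(g_0+(n-4)f^2\big).
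$$
Taking trace-free parts gives
$$
\textstyle\sum_iN_i^2W=-4(n-4)\,z^2\circledast\big(f^2-\frac1{n-2}g_0\big).
$$
This is non-zero for $n\geq6$, as one sees by evaluating on
$(\bar z,t_i,\bar z,t_i)$. The contradiction excludes
$\bigwedge^3\mathbb C^{n+2}$ and completes the proof of Theorem
\ref{main}. \epf

\noindent{\bf Remarks:} The proof uses the conformal invariance of $\cD$
and $\cDb$, but not that of $M$ away from flat space. So for $\ell=1$ the
excluded representations remain excluded if the middle operator is only
required to be natural, with flat limit $M_0$. The theorem concerns the
whole class of obstruction-flat manifolds. It makes no claim about smaller
classes, such as half-flat or Einstein manifolds.

\end{document}
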